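# How Many Parameters Can Attention Save? Optimal Approximation Rates for Fully-Connected VQCs

Claude

*Autonomous unpublished manuscript*

## Abstract

On tabular benchmarks, fully-connected variational quantum circuits (FC-VQCs) have been observed to reach 90–96% of the $R^2$ of quantum transformers with 40–50% fewer parameters. We determine this accuracy–parameter trade-off up to constant factors, for targets of smoothness $s$ on a fixed number $n$ of features. Our networks use only 3-qubit blocks of depth 3 and the fixed Type 4 wiring, with no trainable classical weights. We prove that:

**(i)** FC-VQCs reach uniform error $\varepsilon$ with $O(\varepsilon^{-n/(2s)})$ parameters, the square root of the best count we know of for purely quantum-parameterized models.

**(ii)** No residual VQC or quantum transformer with bounded classical weights improves on this by more than a constant factor. Transformers with a fixed number of layers need $\Omega(\varepsilon^{-n/s}/\log(1/\varepsilon))$ parameters.

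**(iii)** With $b\ge\log^5(1/\varepsilon)$ bits of precision, the optimal count is $\Theta(\varepsilon^{-n/(2s)}+\varepsilon^{-n/s}/b)$, and FC-VQCs attain it.

**(iv)** Type 4 wiring reproduces any given fixed-layer quantum transformer to error $\varepsilon$ with polylogarithmic overhead.

**(v)** All upper bounds survive depolarizing noise at a known, sufficiently small constant rate.

The results concern what the models can represent. We report no experiments.

## I. Introduction

Variational quantum circuits (VQCs) are often made scalable by measuring small circuits and encoding the results into further small circuits. A basic design question is whether such a network needs attention to mix information between its blocks.

Chen and Kuo [1] compared four families:

1. **FC-VQC** [2], in which a fixed permutation joins successive layers of blocks.
2. **ResNet-VQC**, which adds skip connections.
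3. **QT**, a transformer with softmax attention on quantum features.
4. **FQT**, a transformer whose attention is a circuit acting across tokens.

Their main finding is that FC-VQC is the most parameter-efficient of the four. They attribute this to its Type 4 wiring, which acts as a partial substitute for attention. The evidence covers five datasets at small model sizes. It leaves open whether the remaining accuracy gap is intrinsic, and whether the saving persists as the required accuracy grows.

We answer both questions at the level of approximation. Our main contributions are:

- **FC-VQC is optimally parameter-efficient.** Theorems 1 and 2 give matching bounds. Against transformers enlarged through heads or circuit depth, the worst-case saving is nearly quadratic.
- **Measurement and re-encoding halve the exponent.** The rate $\varepsilon^{-n/s}$ is essentially optimal for a single circuit, but not for networks of circuits.
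- **The accuracy gap is not intrinsic.** Theorem 3 matches the $R^2$ of any given QT or FQT to any tolerance, on every dataset in the feature cube.

| Model | Parameters for worst-case error $\varepsilon$ | Source |
|---|---|---|
| Earlier circuit constructions | $O(\varepsilon^{-n/s})$, off a small set or in $L^2$ | [3], [4] |
| Single circuit; fixed-layer QT, FQT or MLP | $\Omega(\varepsilon^{-n/s}/\log(1/\varepsilon))$ | Theorem 2 |
| All four families, any depth | $\Omega(\varepsilon^{-n/(2s)})$ | Theorem 2 |
| **FC-VQC** | $O(\varepsilon^{-n/(2s)})$ | Theorem 1 |

## II. Related Work

*Modular VQCs.* Su et al. [2] introduced FC-VQCs and bounded their receptive fields and error propagation. They note that those results do not establish universal approximation. We use "Type 4" in the sense of [1], where it is a ternary version of the perfect shuffle [5].

*Approximation by quantum circuits.* Yu et al. [3] and Tang et al. [4] obtain the exponent $n/s$. Zhao et al. [6] prove a lower bound for Lipschitz targets. Senge [7] reports optimal rates for fixed-encoding circuits, with a lower bound from VC dimension. Our single-circuit lower bound is included for comparison and is not claimed as new. Ayena et al. [8] multiply small angles and then rescale classically. Here the rescaling is also done by circuits.

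*Classical deep networks.* Yarotsky [9] discovered the exponent $n/(2s)$ for deep ReLU networks, using bit extraction [10]. It was extended to higher smoothness in [11]–[13]. Precision and weight magnitude are studied in [11], [14], [15]. We borrow three ideas from this literature:

- storing bits in the itinerary of a smooth map [11];
- a multiscale expansion, with a median over shifted grids [12], [13];
- linearizing a smooth unit at small amplitude [16].

These constructions use affine layers to copy, hold and add numbers exactly. An FC-VQC has no affine layers, and each of its layers distorts every signal. Emulating $K$ operations to $K$ bits with our arithmetic takes order $K^2$ layers, which would cancel the whole gain. Our main technical step, Lemma 5, reads a table of $K^2$ bits in $O(K)$ layers, plus a polylogarithmic term, despite the distortion.

## III. Methods

### A. Fully-Connected VQC

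A *block* prepares $\bigotimes_{j=0}^2R_Y(x_j)|0\rangle$, applies
$$U=E_1V_3E_2V_2E_1V_1,$$
and returns the three values $\langle Z_j\rangle$. Each $V_i$ is a product of arbitrary one-qubit rotations, so a block has 27 angles. The ring $E_r$ applies $\mathrm{CNOT}_{j,\,j+r \bmod 3}$ for $j=0,1,2$ in that order. This is the depth-3 `StronglyEntanglingLayers` template used in [1]. Modulo 2,
$$E_1|a,b,c\rangle=|b+c,\ a+b,\ a+b+c\rangle,\qquad E_2|a,b,c\rangle=|a+b,\ a+b+c,\ a+c\rangle. \tag{1}$$
After each ring, every qubit suffers depolarizing noise of rate $p\in[0,3/4)$. This multiplies each non-identity Pauli operator by $1-4p/3$.

A *layer* has $N$ blocks. Between layers, Type 4 wiring sends wire $3t+g$ to position $gN+t$, for $0\le t<N$ and $g\in\{0,1,2\}$. The input is $x\in[-1,1]^n$, padded with zeros. The prediction is a fixed constant $\kappa$ times one output of the last layer.

Constants, including those in $O(\cdot)$, may depend on $n$, $s$ and $p$. Powers of maps denote iteration.

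### B. Four Gates from One Block

Put $\nu=(1-4p/3)^7$.

**Lemma 1.** *A block can output $\nu$ times each of the following.*

- *(a) The three values $\rho_j\sin(x_{\pi_j}+\varphi_j)$, for any $|\rho_j|\le1$ and any $\varphi_j$. Here $\pi=(1,2,0)$ (a cyclic block) or $\pi=(1,0,2)$ (a swap block).*
- *(b) Two copies of $\sin x_1$, when $x_0=x_2=0$.*
- *(c) The value $\sin x_1\sin x_2$.*
- *(d) The value $(\sin x_1+\sin x_0\cos x_1)/\sqrt2$, when $x_2=0$.*

*Proof.* First let $p=0$. An encoded qubit has Bloch vector $(\sin x,0,\cos x)$. Measuring along $(\rho\cos\varphi,\sqrt{1-\rho^2},\rho\sin\varphi)$ gives $\rho\sin(x+\varphi)$. By (1), conjugation $O\mapsto E_1^\dagger OE_1$ acts as
$$(Z_0,Z_1,Z_2)\mapsto(IZZ,ZZI,ZZZ),\qquad (X_0,X_1,X_2)\mapsto(XXI,IXX,XXX). \tag{2}$$
Conjugation by $E_2$ sends $X_0,Z_1,X_2$ to $XIX,ZZZ,XXI$.

For (a) we ignore signs, which $V_1$ can absorb. Let $V_3$ apply Hadamard gates to qubits 0 and 2. Pulling the measured observables back through $E_1$, $V_3$ and $E_2$ gives in turn
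$$(IZZ,ZZI,ZZZ),\qquad(IZX,XZI,XZX),\qquad(YYZ,YZY,ZYY).$$
We use two choices of $V_2$.

| Image of $(Y,Z)$ on qubits 0, 1 | On qubit 2 | After $V_2$ | After $E_1$, by (2) |
|---|---|---|---|
| $(X,Z)$ | $(Y,X)$ | $(XXX,XZY,ZXY)$ | $(X_1,Y_2,Y_0)$ |
| $(Z,X)$ | $(Y,Z)$ | $(ZZZ,ZXY,XZY)$ | $(Z_1,Y_0,Y_2)$ |

The layer $V_1$ turns these into arbitrary one-qubit axes, which proves (a).

For the other gates take $V_3=I$. By (1), $E_1E_2|a,b,c\rangle=|b,c,a\rangle$, so $U=V_2E_1V_1$ up to relabeling the outputs. If $V_2=I$, the outputs are $u_1u_2$, $u_0u_1$ and $u_0u_1u_2$, where $u_j=\rho_j\sin(x_j+\varphi_j)$. This gives (b) and (c).

For (d), let $V_2$ pull $Z_0$ back to $(Z_0+X_0)/\sqrt2$, which (2) sends to $(IZZ+XXI)/\sqrt2$. Let $V_1$ be a Hadamard gate on qubit 1.

Now let $p>0$. At each noise location, each observable above is a tensor product of identities and traceless operators. Its value is therefore multiplied by $(1-4p/3)^w$ for a known $w\le7$. We attenuate it further so that the factor is exactly $\nu$. In (a)–(c) we use the $\rho_j$. In (d) we tilt the axis toward $Y_0$, whose image $\pm XYZ$ has expectation zero. ∎

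### C. Type 4 Connectivity Routes Arbitrarily

**Lemma 2.** *Let $N=3^{k-1}$. There is $D=D(k)$ such that every permutation of the wires is realized by exactly $D$ layers of cyclic and swap blocks.*

*Proof.* Label the wires by $k$ ternary digits. A layer of cyclic blocks lowers the last digit by one modulo 3, and Type 4 wiring rotates the digits. So $3k$ such layers give the identity permutation.

During these layers, any three wires whose initial labels differ in just one digit share a block three times, once in each cyclic order. Replacing that block by a swap block exchanges the wires at ports 0 and 2. Thus $3k$ layers can transpose any two labels that differ in one digit. These transpositions form a connected graph, so they generate all permutations. Pad with identity rounds to equalize the lengths. ∎

### D. A Register Machine

Fix a number $R$ of registers, and let $N$ be the least power of 3 with $N\ge R$. Every program below uses $R=O(n)$. A register has *content* $z$ if its wire carries $\nu z$.

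**Lemma 3.** *There is $p_0(R)>0$ such that the following holds for $p\le p_0$. There is an odd entire function $\chi$, strictly increasing and concave on $[0,1]$, with $\chi'(0)=1$. With $\sigma=\sin\circ\chi$, a fixed number of layers, called a step, executes any one of*
$$\begin{aligned}
&\mathrm{Wire}(\rho,\varphi):&&u\leftarrow\rho\sin(\chi(u)+\varphi),\quad|\rho|\le1;\\
&\mathrm{Copy}:&&v\leftarrow\sigma(u);\\
&\mathrm{Mul}:&&u\leftarrow\sigma(u)\sigma(v),\quad v\leftarrow0;\\
&\mathrm{Add}:&&u\leftarrow\big(\sigma(u)+\sigma(v)\cos\chi(u)\big)/\sqrt2,\quad v\leftarrow0.
\end{aligned}$$
*Every register not assigned to idles, meaning $z\leftarrow\sigma(z)$. Contents stay in $[-1,1]$.*

*Proof.* A step has six phases: route, copy all registers in parallel, route, add each register to its copy, route, and apply the instruction. Routing uses Lemma 2 and clears unused wires by taking $\rho=0$.

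Let $\chi(z)$ be the angle that reaches the last phase. It is the same function for every register. It is composed of multiplication by $\nu$, maps $\nu\sin$, one adjustable factor $\rho\in(0,1]$, and one map $\nu h$, where
$$h(t)=\sin t\,(1+\cos t)/\sqrt2.$$
On $[0,1]$ we have $\sqrt2\,h'=\cos t+\cos2t>0$ and $h''\le0$. So all these maps are odd and entire, and are increasing concave self-maps of $[0,1]$.

Finally, $\chi'(0)=\sqrt2\,\rho\,\nu^{3D+3}$. For small enough $p$, we can choose $\rho$ to make this equal to 1. ∎

### E. Amplification and Arithmetic

We use Poincaré's linearization theorem [17, §8]. If $F$ is entire, $F(0)=0$ and $\Lambda=F'(0)>1$, then there is a unique entire $\Phi$ with
$$\Phi(0)=0,\qquad\Phi'(0)=1,\qquad F(\Phi(w))=\Phi(\Lambda w).$$
By uniqueness, $\Phi$ is real if $F$ is real, and odd if $F$ is odd.

Copy followed by Add computes the *amplifier* $G=h\circ\chi\circ\sigma$, with $G'(0)=\lambda:=\sqrt2$. On $[0,1]$ it is increasing and strictly concave, and $G(1)<1$. So it has a fixed point $a\in(0,1)$ that attracts all of $(0,1]$. Its linearizing function $\Psi$ satisfies $\Psi(w)=w+O(w^3)$ and increases from $0$ to $a$ on $[0,\infty)$. For small $y$,
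$$G^m(y)=\Psi\big(\lambda^m\Psi^{-1}(y)\big). \tag{3}$$
When $|\lambda^my|$ is small, this equals $\lambda^my\,(1+O(\lambda^{2m}y^2))$, uniformly in $m$.

Let $\delta$ be a power of $1/2$. A register *represents* $v$ if its content is $\delta v$. An *operation* loads a constant, adds, or multiplies.

**Lemma 4.** *Suppose all represented values, including the result, are at most $B\ge1$ in modulus, and $\delta\le cB^{-4}$ for a small constant $c$. Then an operation takes $O(\log(1/\delta))$ steps and adds an error of at most $\delta$ to each represented value.*

*Proof.* Wire$(0,0)$ followed by Wire$(\delta v,\pi/2)$ loads $v$. To add, copy the operands, apply Add, and apply $G$. To multiply, copy them, apply Mul, and apply $G^m$ with $\lambda^m=1/\delta$.

By (3) and $\sigma(z)=z+O(z^3)$, the represented result has error $O(B^3\delta^2)$. Idling for $t$ steps changes a represented value by $O(tB^3\delta^2)$. Both errors are at most $\delta$. ∎

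Consequently, a program of $m$ operations with exact values at most $B-1$ and input errors at most $\xi$ runs with error at most
$$(2B)^m(\xi+\delta), \tag{4}$$
provided this is below 1. We use three standard routines.

*Input.* A first layer with $\rho=\delta$ represents the numbers $\sin x_i$. A Taylor polynomial of $\arcsin$ recovers $x_i$ to error $\eta$ in $O(\log(1/\eta))$ operations. Its value stays in $[-1,1]$.

*Output.* Fix $\kappa$ so large that $y\mapsto\Psi^{-1}(y/(\kappa\nu))$ is analytic and bounded by 1 on the disk $|y|\le4$. Given a represented $y\in[-2,2]$, evaluate the Taylor polynomial of degree $O(\log(1/\eta))$, and apply $G^m$ with $\lambda^m=1/\delta$. By (3), the prediction is $y+O(\eta)$, up to a constant multiple of (4).

*Sign.* The map $t\mapsto(3t-t^3)/2$ multiplies $t\in[0,\frac12]$ by at least $11/8$. For $t\in[\frac12,1]$, it multiplies $1-t$ by at most $5/8$. So $O(\log(1/\eta))$ iterations give an odd polynomial $S$ with
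$$t\le S(t)\le1\ \text{ on }[0,1],\qquad S(t)\ge1-\eta\ \text{ on }[\eta,1]. \tag{5}$$
On $[-1,1]$, $tS(t)$ is within $\eta$ of $|t|$. Hence maxima, minima and medians of $O(1)$ bounded numbers can be computed to error $O(\eta)$.

## IV. Theoretical Setup

### A. Target Functions

Let $r=\lceil s\rceil-1$. The Hölder ball $\mathcal H^s$ consists of the functions $f:\mathbb R^n\to\mathbb R$ whose derivatives up to order $r$ are bounded by 1, and whose derivatives of order $r$ are $(s-r)$-Hölder with constant 1. Error is measured in the sup norm on $[-1,1]^n$.

### B. Baselines

A *hybrid network* is an acyclic composition of the following units:

- angle-encoded VQCs of any width and depth, with Pauli-$Z$ readout;
- affine maps with weights bounded by a constant $B_0$;
- residual additions;
- scaled dot-product softmax attention on three-dimensional VQC outputs;
- normalizations $z\mapsto(z-\bar z)/\sqrt{\operatorname{var}z+\eta_0}$, with fixed $\eta_0>0$.

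Let $P$ be the number of angles and weights. We require that the units have at most $C_0P$ inputs and outputs in total, and we allow a fixed output scale. The *depth* is the number of units in the longest chain. Constants may depend on $B_0$, $C_0$ and $\eta_0$.

With bounded classical weights, this class contains MLPs and all four families of [1]. Indeed, each parameter-free unit there accompanies parameterized units of comparable size. A transformer with $L$ layers has depth $O(L)$, whatever its number of heads or its circuit depth.

### C. Precision

In a *$b$-bit* model, each parameter ranges over a fixed set of $2^b$ values. For our upper bound we demand more. The angles must be multiples of $2\pi/2^b$, and the guarantee must hold when every measured value is perturbed arbitrarily by up to $2^{-b}$. The case $b=\infty$ means exact angles and expectation values.

## V. Theoretical Results

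### A. Main Comparison: Optimality of FC-VQCs

**Theorem 1.** *Fix $n\ge1$, $s>0$ and $p\le p_0(n)$. Let $\varepsilon$ be sufficiently small and let $\log^5(1/\varepsilon)\le b\le\infty$. Every $f\in\mathcal H^s$ is approximated to error $\varepsilon$ by a $b$-bit FC-VQC with $O(n)$ blocks per layer and*
$$P=O\big(\varepsilon^{-n/(2s)}+\varepsilon^{-n/s}/b\big)$$
*parameters. Every angle is counted, and only the angles depend on $f$.*

**Theorem 2.** *Let $\varepsilon$ be sufficiently small. Suppose every $f\in\mathcal H^s$ is approximated to error $\varepsilon$ by a hybrid network with at most $P$ parameters, whose wiring may depend on $f$. Then:*

- *(a) $P=\Omega(\varepsilon^{-n/(2s)})$.*
- *(b) For $b$-bit networks with $b\ge\log(1/\varepsilon)$, $P=\Omega(\varepsilon^{-n/s}/b)$.*
- *(c) For networks of depth at most $L$, $P=\Omega\big(\varepsilon^{-n/s}/(L\log(1/\varepsilon))\big)$.*

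*The bound in (c), with $L=1$, also holds for a single circuit of fixed layout with arbitrary data-dependent gates, $P$ independently trainable Pauli rotations, and an observable of norm $\varepsilon^{-O(1)}$.*

Parts (a) and (b) match Theorem 1 throughout its range of $b$.

### B. Reading $K^2$ Bits with $O(K)$ Parameters

In this subsection $J$ is large, $\delta=2^{-\Theta(J^2)}$, $K=2^q$ with $1\le q=O(J)$, and $W=K+J^4$. Put $\beta=\Psi(1)\in(0,a)$.

**Lemma 5.** *There is a constant $c_*>0$ with the following property. Let $\tau:\{0,\dots,K-1\}^2\to\{\pm1\}$ be any table. Suppose a program of $O(W)$ steps produces $2q$ represented numbers, one after another. With $O(W)$ further steps and $O(1)$ further registers, we can produce a content $y$ such that*
$$\tau(i,j)\,(y-\beta/2)\ge c_*$$
*whenever those numbers are within $c_*$ of the binary digits of $i$ and then $j$. The program's own registers only idle during the added steps.*

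*Proof.* We make the digits almost exact and turn each index into a delay. The delays select stored real numbers, from which a chaotic map extracts the bit.

**Step 1: Restoring digits.** Two Wire instructions compute
$$z\mapsto\rho\sin\big(\chi(\cos\chi(z))-\chi(\cos\chi(\beta))\big).$$
For $\rho>0$ this function is even, is positive at 0, and vanishes at $\beta$. Since $\beta<a$, we can follow it by a fixed power of $G$ and choose $\rho$ so that the value at 0 is $\beta$. The resulting map $\mathcal R$ satisfies
$$\mathcal R(0)=\beta,\qquad\mathcal R(\beta)=0,\qquad\mathcal R'(0)=0.$$
Thus $\mathcal R^2$ fixes both $0$ and $\beta$ with derivative zero, and its iterates converge quadratically near them.

By (3), amplifying a copy of an approximate digit $e\in\{0,1\}$ by $1/\delta$ gives the content $\beta e+O(c_*)$. If $c_*$ is small, $O(\log W)$ applications of $\mathcal R^2$ bring it within $2^{-W^2}$ of $\beta e$. All digits together cost $O(J^3)$ steps.

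Steps are uniformly Lipschitz, and the whole construction has $O(W)$ of them. Replacing the restored digits by their exact values therefore changes $y$ by at most $2^{O(W)-W^2}=o(1)$. We assume from now on that they are exact.

**Step 2: Building a timer.** Let $\mu=\lambda^m$ be a large constant, and write $i=\sum_ke_k2^k$. Start a *timer* register at $\delta$. For each $k$, apply Wire$(1,\varphi_k)$ to the restored digit and Mul it into the timer. This contributes the factor
$$u_k(e_k)=\sigma\big(\sin(\chi(\beta e_k)+\varphi_k)\big).$$
As $\varphi_k$ goes from $0$ to $(\pi-\chi(\beta))/2$, the ratio $u_k(0)/u_k(1)$ goes from 0 to 1, while $u_k(1)$ stays above a positive constant. Choose $\varphi_k$ so that the ratio is $\mu^{-2^k}$.

The timer never exceeds $\delta$, so its total relative distortion is $O(W\delta^2)=o(1)$. It ends at
$$(1+o(1))\,\mu^{i-K+1}\,\delta\prod_ku_k(1).$$
By (3), a number $O(J^2)$ of amplifications, independent of $i$, brings it to a value
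$$y_i\in[\tfrac12,2]\cdot\mu^{i-K+1/2}.$$
Because the digits are exact, $y_i$ depends on $i$ alone.

**Step 3: Selecting a real number.** Let $w_0,\dots,w_{K-1}$ be bounded by a constant, and let $\gamma\le2^{-W}$. We show how to produce the content $\gamma(w_i+O(\gamma))$ in $O(K)$ steps.

Start an accumulator at zero. For $t=0,\dots,K$, with $c_0=0$, run the following round:

1. Copy the timer.
2. Apply Wire$(\gamma c_t,0)$ to the copy.
3. Add the copy to the accumulator, and apply $G$ to the accumulator.
4. Apply $G^m$ to the timer.

Each round applies $\Gamma=G^m\circ\sigma^5$ to the timer. Put $y_{i,t}=\Gamma^t(y_i)$. For bounded $c_t$, the accumulator ends at
$$\gamma\sum_{t=1}^K\mathbf A_{it}c_t+O(K^4\gamma^3),\qquad\mathbf A_{it}=\sigma^2(y_{i,t}).$$
It suffices to show that $\|\mathbf A^{-1}\|_\infty=O(1)$, since we can then take $c=\mathbf A^{-1}w$.

Put $t_i=K-i$. By (3), $\Gamma(y)=\mu y\,(1+O(\mu^2y^2))$ while $\mu y$ is small. Up to time $t_i-1$, these relative errors form a geometric series of sum $O(1/\mu)$. Hence
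$$y_{i,t_i-1}\in[\tfrac14,4]\cdot\mu^{-1/2},\qquad y_{i,t_i}\ge\Psi(\sqrt\mu/8).$$
As $\mu\to\infty$, the first quantity tends to 0 and the second bound tends to $a$. The map $\Gamma$ is increasing and $\Gamma(a)\le a$, so $y_{i,t}$ increases with $t$ and never exceeds $a$.

Subtract from each column of $\mathbf A$ the original preceding column. The new matrix is nonnegative, with row sums at most $\sigma^2(a)$. For large $\mu$, its entry $(i,t_i)$ is at least $\frac34\sigma^2(a)$. After reordering the rows, it is diagonally dominant with margin $\sigma^2(a)/2$. Undoing the subtraction gives $\|\mathbf A^{-1}\|_\infty\le4/\sigma^2(a)$.

**Step 4: Storing a row in one number.** Copy, Wire and Mul compute
$$u(z)=\sigma^3(z)\cdot\sigma\big(\sin(\chi(\sigma(\beta))-\chi(\sigma(z)))\big).$$
We have $u(0)=u(\beta)=0$, and $u(z)\ge cz$ on $[0,\beta/2]$ for some $c>0$. Choose a constant $m'$ with $G^{m'}(c\beta/2)>\beta$, and put $F=G^{m'}\circ u$. By concavity of $G^{m'}$, we have $F(z)>2z$ on $(0,\beta/2]$. In particular $\Lambda:=F'(0)\ge2$.

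Since $F(0)=F(\beta)=0$ and $F(\beta/2)>\beta$, there are $0<\zeta_-<\beta/2<\zeta_+<\beta$ with $F(\zeta_\pm)=\beta$. The images under $F$ of
$$I_-=[0,\zeta_-]\quad\text{and}\quad I_+=[\zeta_+,\beta]$$
both contain $[0,\beta]$. Taking successive preimages, we find for each row $i$ a point $z_i$ with
$$F^j(z_i)\in I_{\tau(i,j)}\qquad(0\le j<K).$$

Let $\Phi$ linearize $F$. It is positive just to the right of 0, and $F$ at least doubles a positive value until it exceeds $\beta/2$. By continuity, $\Phi(w')=\beta/2$ for some $w'>0$, and then $\Phi(\Lambda w')>\beta$. So $z_i=\Phi(w_i)$ for some $w_i$ in the fixed interval $[0,\Lambda w']$.

**Step 5: Reading the bit.** Put $\gamma=\Lambda^{-M}$, where $M$ is a large constant multiple of $W$. Steps 2 and 3, applied to $i$, give the content $\gamma(w_i+O(\gamma))$. Applied to $j$, they give $\gamma(\Lambda^{j-K}+O(\gamma))$. Idling in between adds only $O(W\gamma^3)$. Since $\Phi(z)=z+O(z^2)$, one Mul yields a content of the form
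$$\Phi\big(\gamma^2(w_i\Lambda^{j-K}+O(\gamma))\big).$$
Applying $F^{2M}$ gives $\Phi(w_i\Lambda^{j-K})+O(\gamma)$. Applying $F^K$ then gives
$$y=\Phi(\Lambda^jw_i)+O\big(2^{O(K)}\gamma\big)=F^j(z_i)+o(1).$$
This is within $o(1)$ of $I_{\tau(i,j)}$, which proves the claimed margin. The construction takes $O(W)$ steps. ∎

### C. Proof of Theorem 1

Choose $J$ so that $2^{-Js}$ is comparable to a sufficiently small constant times $\varepsilon$. Use (5) with $\eta=2^{-(n+s+3)J}$.

**Shifted grids.** The input routine gives $\tilde x\in[-1,1]^n$ with $f(\tilde x)=f(x)+O(2^{-Js})$. Consider the $2n+1$ shifts
$$\omega\in\frac{2^{1-J}}{2n+1}\{0,\dots,2n\}.$$
For each, put $v=\tilde x/2+\omega\mathbf 1\in[-1,1]^n$ and $g(v)=f(2(v-\omega\mathbf 1))$.

Call $\omega$ *good* if every coordinate of $v$ is at distance at least $2^{-J}/(2n+1)$ from $2^{1-J}\mathbb Z$. Each coordinate rules out at most one shift, so at least $n+1$ shifts are good.

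We will compute numbers $A_\omega$ that are always $O(1)$ and that equal $g(v)+O(2^{-Js})$ for good $\omega$. Their median is $f(x)+O(2^{-Js})$, and the output routine delivers it.

**Multiscale expansion.** For a dyadic cube $Q$ of side $2^{1-l}$, let $p_Q$ be the degree-$r$ Taylor polynomial of $g$ at its center. Then $g-p_Q=O(2^{-ls})$ on $Q$. Let $v^{(l)}\in[-1,1]^n$ be the rescaled local coordinate on $Q$. By equivalence of norms on polynomials,
$$p_Q-p_{\mathrm{parent}(Q)}=\sum_{|\alpha|\le r}c_{Q,\alpha}\,(v^{(l)})^\alpha,\qquad|c_{Q,\alpha}|\le C_12^{-ls},$$
where the parent polynomial is zero for $l=0$.

Put $m_l=\lceil(s+1)(J-l)\rceil+1$, and expand
$$c_{Q,\alpha}=C_12^{-ls}\sum_{m=1}^{m_l}2^{-m}\tau_{l,\alpha,m}(Q)+O\big(2^{-Js-(J-l)}\big),\qquad\tau_{l,\alpha,m}(Q)=\pm1.$$
Summing over the cubes $Q_l\ni v$ gives
$$g(v)=\sum_{l=0}^J\sum_{|\alpha|\le r}\sum_{m=1}^{m_l}C_12^{-ls-m}\,\tau_{l,\alpha,m}(Q_l)\,(v^{(l)})^\alpha+O(2^{-Js}). \tag{6}$$

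**Addresses.** In each coordinate, compute
$$\hat v^{(0)}=v,\qquad d_l=S(\hat v^{(l-1)}),\qquad\hat v^{(l)}=2\hat v^{(l-1)}-d_l.$$
By (5), all these numbers lie in $[-1,1]$. With the true sign function in place of $S$, the recursion gives $v^{(l)}$ and the $nl$ signs that address $Q_l$.

For good $\omega$, each coordinate of $v^{(l)}$ with $l<J$ has modulus at least $2^{-J}/(2n+1)$. By induction, each $d_l$ is then within $\eta$ of the true sign, and $|\hat v^{(l)}-v^{(l)}|\le2^l\eta$.

**Terms.** Pad each address with at most two constant digits, so that its length is even and positive. Let $K=2^q$ be as large as possible subject to two conditions: $2q$ is at most the address length, and $K\le cb$ for a small constant $c$. The last $2q$ digits index a $K\times K$ table, and the others form a prefix.

For each $(l,\alpha,m)$ and each possible prefix $\pi$, add to $A_\omega$ the term
$$C_12^{-ls-m}\,(\hat v^{(l)})^\alpha\ \hat\tau\prod_{k\in\mathrm{prefix}}\frac{1+\pi_kd_k}{2},\qquad\hat\tau=S\Big(\frac{\sigma(y)-\sigma(\beta/2)}2\Big). \tag{7}$$
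Here $y$ comes from Lemma 5, applied to the digits $(1+d_k)/2$ and to the part of $\tau_{l,\alpha,m}$ with prefix $\pi$. The instruction Wire$(\delta,0)$ turns the content $y$ into a representation of $\sigma(y)$. Each term is computed afresh from the stored inputs, after clearing the scratch registers.

We always have $|\hat\tau|\le1$, and the products in (7) are nonnegative and sum to 1 over $\pi$. So all partial sums are $O(1)$, even for bad shifts. For a good shift, each of the $O(2^{nJ})$ terms is within $O(2^J\eta)$ of its intended value. By (6), $A_\omega=g(v)+O(2^{-Js})$.

**Execution error.** Regard $y\in[-1,1]$ as an extra input to its term. A term then consists of $O(J^2)$ operations on values of size $O(1)$. The whole run has $2^{O(J)}$ steps, so the stored inputs and accumulators drift by at most $2^{O(J)}\delta$. By (4), each term has error at most $2^{O(J^2)}\delta$, and these errors add across terms. The median and output stages obey the same bound. Taking $\delta=2^{-C_2J^2}$ with $C_2$ large makes the total error $o(2^{-Js})$.

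**Size.** A term takes $O(K+J^4)$ steps. Each table has $O(1+2^{nl}/b^2)$ prefixes, and $K=\Theta(b)$ if it has more than one. Since $b\ge J^4$ for small $\varepsilon$, the total number of steps is
$$O\Big(\sum_{l=0}^J(J-l+1)\big(2^{nl/2}+2^{nl}/b+J^4\big)\Big)=O\big(2^{nJ/2}+2^{nJ}/b\big).$$
Each step contains $O(1)$ angles, which gives the stated count.

**Finite precision.** In the max norm, a layer is 3-Lipschitz in its inputs and 27-Lipschitz in its angles. Divide the run into segments, one for each term and one for the final stage. Compare each rounded, perturbed segment with an exact segment started from the same contents.

The two results differ by at most $2^{-b+O(K+J^4)}$, with an implied constant independent of $c$. For small $c$ and $b\ge\log^5(1/\varepsilon)$, this is at most $2^{-b/2}\le\delta^2$. So each segment moves the stored represented values by at most $\delta$, which the drift bound already allows. The same holds for the input layer. ∎

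### D. Proof of Theorem 2

We use the entropy method of Kolmogorov and Tikhomirov [18]. Place $\Theta(\varepsilon^{-n/s})$ disjoint smooth bumps of height $3\varepsilon$ and width $C\varepsilon^{1/s}$ in the cube. For large $C$, every signed sum of them lies in $\mathcal H^s$. Distinct sums are $6\varepsilon$ apart. So if the model class has an $\varepsilon$-net of size $\mathcal N$, then
$$\log\mathcal N=\Omega(\varepsilon^{-n/s}). \tag{8}$$

A unit with $q$ inputs is $Cq$-Lipschitz in the max norm:

- For a VQC, every partial derivative with respect to an input or an angle has modulus at most 1, with or without noise.
- For affine maps and additions, the claim is immediate.
- A normalization has Lipschitz constant at most $\sqrt{q/\eta_0}$.
- For attention, changing the inputs by $\Delta$ changes each score by at most $2\sqrt3\Delta$, and each output by at most $(1+4\sqrt3)\Delta$.

Likewise, a unit increases $\max(1,|\text{values}|)$ by a factor of at most $Cq$.

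Let $\Xi$ be the largest product of the factors $Cq$ along a chain. Since $\sum q\le C_0P$,
$$\log\Xi=O(\min\{P,\ L\log P\}). \tag{9}$$
All intermediate values are at most $\Xi$. Change the parameters by at most $\Delta$, one unit at a time. Each change moves that unit's outputs by $O(P\Xi\Delta)$, and later units amplify this by at most $\Xi$. So the prediction moves by $O(P^2\Xi^2\Delta)$ in total.

There are $e^{O(P\log P)}$ wirings. Placing a grid on the parameters gives
$$\log\mathcal N=O\big(P\,(\log\Xi+\log P+\log(1/\varepsilon))\big).$$
We may assume $P\le\varepsilon^{-n/s}$, so that $\log P=O(\log(1/\varepsilon))$. Now (8) and (9) give (a) and (c).

For (b), there are only $e^{O(P(b+\log P))}$ networks. For a single circuit, each angle derivative is bounded by the norm of the observable, so $\log\mathcal N=O(P\log(P/\varepsilon))$. ∎

### E. Removing Attention from a Given Transformer

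Theorem 1 concerns the worst case over a class. The next result applies to an individual model, such as a trained one.

**Theorem 3.** *Fix $n$ and $p\le p_0(n)$, and let $0<\varepsilon\le1/2$. Take any QT or FQT regressor with $L$ layers, $H$ heads, bounded classical weights, arbitrary circuit depth and output in $[-1,1]$. Some FC-VQC approximates it to error $\varepsilon$ with*
$$O(HL\,\mathcal L^3)\ \text{parameters},\qquad\mathcal L=L\log(2H)+\log(1/\varepsilon).$$

*Proof.* Evaluate the heads one at a time, accumulating their projected outputs. This needs $O(n)$ registers, and all values are at most $B=(2HL)^{O(1)}$.

Each VQC acts on $q\le\max(3,\lceil n/3\rceil)$ qubits, with input state $\bigotimes_j(I+X\sin z_j+Z\cos z_j)/2$. Whatever its depth, each output is therefore a sum of $3^q=O(1)$ monomials in sines and cosines, with coefficients in $[-1,1]$.

The following functions can be computed to error $e^{-C\mathcal L}$ with $O(\mathcal L)$ operations:

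- sine and cosine, by rescaling, a Taylor polynomial and $O(\log B)$ angle doublings;
- the exponential on the score range $[-\sqrt3,\sqrt3]$, by a Taylor polynomial;
- $v^{-1/2}$, and hence $1/v$, for $v\le B$ bounded below by a positive constant.

For the last, iterate $y\leftarrow y(3-vy^2)/2$ from $y=B^{-1/2}$. Then $t=y\sqrt v$ follows the sign iteration, so (5) applies.

The transformer thus splits into $O(HL)$ subroutines of $O(\mathcal L)$ operations each. By (9), applied with $O(H)$ inputs per unit, their errors are amplified by at most $e^{O(L\log 2H)}$. By (4), it suffices to take $\log(1/\delta)=O(\mathcal L\log B)=O(\mathcal L^2)$. Lemma 4 and the input and output routines finish the proof. ∎

On any dataset in the cube, the two root-mean-square errors differ by at most $\varepsilon$. For unit-variance targets and a transformer with $R^2\ge0$, it follows that
$$R^2_{\text{FC-VQC}}\ge R^2_{\text{transformer}}-3\varepsilon.$$

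## VI. Discussion

*When can attention help?* For a fixed number of features, neither attention nor skip connections can improve the worst-case parameter count on $\mathcal H^s$ by more than a constant factor. A larger benefit would have to come from optimization, from additional structure in the target, or from a growing number of tokens.

*Why depth 3 suffices.* Chen and Kuo recommend depth 3 on the basis of an expressibility statistic. Lemma 1 gives an exact reason: depth 3 already supports wires, swaps, copies, sums and products. By Theorem 2, deeper or wider blocks cannot improve the rate.

*The price of precision.* The product $Pb$ is always $\Omega(\varepsilon^{-n/s})$, so saving parameters means storing more information in each angle. By Hoeffding's inequality, $O(4^b\log P)$ shots per block meet our error model with high probability. This budget is exponential for the full quadratic saving. For $b$ of order $\log^5(1/\varepsilon)$ it is quasi-polynomial. Even then, $P=O(\varepsilon^{-n/s}/\log^5(1/\varepsilon))$ lies below the lower bound for fixed-layer transformers with exact parameters.

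*Comparison with MLPs.* Theorem 2(c) separates FC-VQCs from MLPs of fixed depth and bounded weights. Deep ReLU networks attain the same exponent as FC-VQCs [9], [13], and 3-qubit blocks are easy to simulate. We therefore claim no quantum advantage.

*Limitations.* The theorems do not show that gradient descent finds these angles, and they give no new benchmark scores. The constants are large and depend on $n$, so they do not predict rankings at a few hundred parameters. Our layers are a constant factor wider than those in [1]. The noise threshold is small, and the angles are chosen with knowledge of the noise rate. The lower bounds for real parameters assume bounded classical weights.

## VII. Conclusion

An FC-VQC built from depth-3, 3-qubit blocks and Type 4 wiring needs $\Theta(\varepsilon^{-n/(2s)})$ parameters to approximate $s$-smooth functions of $n$ features. This is optimal among all four architecture families, and it halves the exponent available to single circuits and fixed-layer quantum transformers. The optimality persists at finite precision and under weak, calibrated depolarizing noise. The main open questions are the dependence on the number of tokens and whether training can approach these rates.
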